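\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\nod}{\mathcal{N}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\eps}{\epsilon}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cov}{\operatorname{Cov}}

\begin{document}

\title[Nodal domains at the scale of the level spacing]{Volume distribution of nodal domains in polygons at the scale of the level spacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Gaussian combinations of $D$ consecutive eigenfunctions of a polygon, where $D$ may grow arbitrarily slowly with the energy. For every rational polygon we prove a two-point local Weyl law in almost all such windows. The number and the areas of the nodal domains then follow the universal law of the random plane wave, up to an error that vanishes as the denominator of the polygon grows. In a generic polygon the universal law holds exactly, along a set of windows of upper density one.
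\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Berry \cite{Be} proposed that a highly excited eigenfunction of a chaotic billiard resembles, at the wavelength scale, the random plane wave. This is the centred Gaussian field on $\R^2$ with covariance $J_0(|x-y|)$. Following predictions of Bogomolny and Schmit \cite{BS1}, Nazarov and Sodin \cite{NS1,NS2} proved that it has a positive number $c_0$ of nodal domains per unit area. Beliaev and Wigman \cite{BW} proved that their areas have a limiting distribution function $\Psi$, which vanishes below the Faber--Krahn value $18.168\ldots$

On a closed surface the same law governs a Gaussian combination of all eigenfunctions with frequencies in $[\lambda-\eta,\lambda]$, provided that $\eta\to\infty$ and $\eta=o(\lambda)$ \cite{NS2,SW,BW}. Under dynamical assumptions the underlying local Weyl law extends to fixed $\eta$ \cite{CH} and to $\eta\log\lambda\to\infty$ \cite{Ke}. All these windows contain at least $\lambda^{1-o(1)}$ eigenfunctions, whereas Berry's conjecture is about a single one. Results for very few eigenfunctions are known where the eigenfunctions are explicit, as on flat tori \cite{Bo,BuW,KW} and in integrable billiards \cite{EGP}. Here we show that in a large class of non-integrable billiards any unbounded number of eigenfunctions is enough.

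Let $P\subset\R^2$ be a simple polygon of area $|P|$. Let $\{\phi_j\}$ be any real orthogonal basis of Dirichlet eigenfunctions, extended by zero outside $P$:
$$
\Delta\phi_j+\lambda_j^2\phi_j=0,\qquad \fint_P\phi_j^2=1,\qquad 0<\lambda_1\le\lambda_2\le\ldots
$$
Weyl's law gives $|P|\lambda_j^2\sim4\pi j$. With independent standard Gaussians $c_i$, put
\begin{equation}
f_{j,D}=\frac1{\sqrt D}\sum_{i=j}^{j+D-1}c_i\phi_i .
\end{equation}
We call a sequence $D=D(j)$ \emph{admissible} if $D\to\infty$ and $D=o(j)$. For $1<t\le\infty$, let $\nod(f_{j,D};t)$ be the number of nodal domains $\omega$ of $f_{j,D}$ with
\begin{equation}\label{eq:count}
1\le\lambda_j^2|\omega|<t .
\end{equation}
By the Faber--Krahn inequality, the lower cutoff discards no nodal domain of a true eigenfunction. It could be replaced by any smaller positive constant. We regard $t=\infty$ as a continuity point of $\Psi$, with $\Psi(\infty)=1$.

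The polygon is \emph{rational} if its angles lie in $\pi\mathbb Q$. Its \emph{denominator} is then the least $N$ for which they all lie in $\frac\pi N\mathbb Z$. We begin with the case of a large denominator, which includes the regular $n$-gon for large $n$.

\begin{theorem}\label{thm:large}
Let $\eps>0$, and let $t\in(1,\infty]$ be a continuity point of $\Psi$. There is $N_0=N_0(\eps,t)$ such that the following holds in every rational polygon of denominator at least $N_0$.
\begin{enumerate}
\item If $D$ is admissible, then for all $j$ in a set of density one
\begin{equation}\label{eq:law}
\E\left[\left|\frac{\nod(f_{j,D};t)}{4\pi c_0\,j}-\Psi(t)\right|\right]<\eps .
\end{equation}
\item If $D\ge D_0(P,\eps,t)$ is a constant, then \eqref{eq:law} holds outside a set of $j$ of upper density at most $\eps$.
\end{enumerate}
\end{theorem}

In the second part the window typically has length $\eta\asymp1/\lambda$. This is the order of the mean level spacing, so it cannot be shortened further by more than a constant factor.

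\subsection{Generic polygons}

The simple $k$-gons form an open subset of $\R^{2k}$. A generic one has an ergodic billiard flow \cite{KMS}, and here the error $\eps$ disappears.

\begin{theorem}\label{thm:generic}
Fix $k\ge3$ and an admissible $D$. For all $P$ in a dense $G_\delta$ set of $k$-gons, and every eigenbasis of $P$, there is a set of indices $j$ of upper density one along which
$$
\E\left[\left|\frac{\nod(f_{j,D};t)}{4\pi c_0\,j}-\Psi(t)\right|\right]\to0
$$
for every continuity point $t\in(1,\infty]$ of $\Psi$.
\end{theorem}

\subsection{Arbitrary rational polygons}

Marklof and Rudnick \cite{MR} proved that almost all eigenfunctions of a rational polygon equidistribute at macroscopic scale, and Hippi and Mikkelsen \cite{HM} studied the corresponding quantum mixing. In momentum, Bogomolny and Schmit \cite{BS2} observed strong localization; quasimodes of this kind are constructed in \cite{FU}. The local model should therefore be allowed to depend on the momentum distribution of the window.

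Let $G$ be the group generated by the linear parts of the reflections in the sides of $P$. It is dihedral of order $2N$. Choose $\xi\in\R^2$ with density proportional to $\sum_{i=j}^{j+D-1}|\widehat{\phi_i}(\xi)|^2$, and choose $g\in G$ uniformly and independently. Let $\sigma_{j,D}$ be the law of $g\xi/|\xi|$. It is a probability measure on the unit circle, invariant under $G$ and under $\theta\mapsto-\theta$. Write $\widehat\sigma(a)=\int e^{i\theta\cdot a}d\sigma(\theta)$, and set
\begin{align*}
K_{j,D}(x;a,b)&=\frac1D\sum_{i=j}^{j+D-1}\phi_i\Big(x+\frac a{\lambda_j}\Big)\phi_i\Big(x+\frac b{\lambda_j}\Big),\\
e_{j,D}(a,b)&=\fint_P\big|K_{j,D}(x;a,b)-\widehat\sigma_{j,D}(a-b)\big|\,dx\le2 .
\end{align*}
Our results on nodal domains come from the following local Weyl law.

\begin{theorem}\label{thm:weyl}
Let $P$ be a rational polygon and $a,b\in\R^2$. With suprema taken over all eigenbases,
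\begin{equation}\label{eq:weyl1}
\lim_{D\to\infty}\limsup_{J\to\infty}\ \sup\frac1J\sum_{j\le J}e_{j,D}(a,b)=0,
\end{equation}
and for every admissible $D$,
\begin{equation}\label{eq:weyl2}
\lim_{J\to\infty}\ \sup\frac1J\sum_{j\le J}e_{j,D(j)}(a,b)=0 .
\end{equation}
\end{theorem}

The product eigenfunctions of a rectangle show that the limit $D\to\infty$ cannot be omitted.

Let $F_\sigma$ be the centred stationary Gaussian field with covariance $\widehat\sigma$. Let $c(\sigma)$ be its mean number of nodal domains per unit area; see \eqref{eq:c}. The dependence of this constant on $\sigma$ was studied by Kurlberg and Wigman \cite{KW}.

\begin{theorem}\label{thm:courant}
Let $P$ be a rational polygon of denominator $N\ge3$, and let $D$ be admissible. Along a set of $j$ of density one,
$$
\E[\nod(f_{j,D};\infty)]=\big(4\pi c(\sigma_{j,D})+o(1)\big)\,j .
$$
If $N\ne4$, then $c(\sigma_{j,D})\ge c_*$ for an absolute constant $c_*>0$.
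\end{theorem}

For example, in the regular pentagon the expected nodal count has the order $j$ of Courant's bound, however slowly $D$ grows.

\subsection{Main ideas and the plan of the paper}

The usual proof of a local Weyl law in a window of length $\eta$ follows the wave group up to time $1/\eta$, which for us is of order $\lambda/D$. In a polygon, a wave packet is typically split by a vertex after time $T=\lambda^{1/3}$. We never propagate beyond this time.

Instead we unfold $P$ to a translation surface and decompose the eigenfunctions into beams of length $T$ and width $1/T$. Such a beam has area comparable to that of the surface, so its maximum is controlled by its $L^2$ norm. Combined with orthogonality, this shows that one beam direction carries only $O(1/D)$ of the mass of the window. Gains of this kind for orthonormal systems are familiar from \cite{FS}.

The kernel then splits into two parts. The interference between different directions has variance $O(1/D)$, by a vector-valued form of the $L^4$ argument of Fefferman, C\'ordoba and Zygmund \cite{Fe,Co,Zy}. What remains is a sum of many small beam intensities. We show that these decorrelate, using the renormalization method of Kerckhoff, Masur and Smillie \cite{KMS} at the scale $T$.

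Section \ref{sec:back} contains the facts about translation surfaces, including the decorrelation lemma. Section \ref{sec:eucl} treats the limiting fields. Theorem \ref{thm:weyl} is proved in Section \ref{sec:local}, and the other theorems in Section \ref{sec:global}. Section \ref{sec:final} records what remains open.

\section{Necessary background}\label{sec:back}

\subsection{Unfolding}

We refer to \cite{MT} for translation surfaces. Let $P$ be rational. For each side of $P$, with linear reflection $s$, glue that side of $P\times\{g\}$ to the same side of $P\times\{gs\}$. With the charts $(x,g)\mapsto gx$, this turns $P\times G$ into a compact connected translation surface $S$. Let $\Sigma\subset S$ be the finite set of points over the vertices. By the reflection principle,
$$
u_i(x,g)=\det(g)\,\phi_i(x)
$$
is a smooth solution of $\Delta u_i+\lambda_i^2u_i=0$ on $S\setminus\Sigma$.

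Integrals, $L^2$ norms and covariances on $S$ refer to the normalized area, so the $u_i$ are orthonormal. Constant vector fields are globally defined on $S\setminus\Sigma$, and we may integrate by parts along them for functions compactly supported there.

The Dirichlet heat kernel is dominated by the free one. Hence
\begin{equation}\label{eq:heat}
\sum_{\lambda_i\le\Lambda}\phi_i(x)^2\le C\Lambda^2\qquad(x\in\R^2,\ \Lambda>0).
\end{equation}

\subsection{Renormalization}

Let $\theta$ be a unit vector, $\theta^\perp$ its rotation by $\pi/2$, and $T\ge1$. Compose the charts of $S$ with the area-preserving linear map that sends $T\theta$ to $(1,0)$ and $\theta^\perp/T$ to $(0,1)$. Call the resulting surface $S_{\theta,T}$.

All these surfaces lie in one stratum $\mathcal H$ of translation surfaces of fixed area with marked set $\Sigma$. A \emph{saddle connection} is a straight segment with endpoints in $\Sigma$ and no interior point in $\Sigma$. The length of the shortest one is denoted by $\sys$. We use three standard facts.

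\begin{enumerate}
\item[(F1)] The sets $\{\sys\ge r\}\subset\mathcal H$ are compact. If $S_n\to S_\infty$ in $\mathcal H$, then there are piecewise affine homeomorphisms $S_\infty\to S_n$, preserving $\Sigma$, whose derivatives tend uniformly to the identity \cite{MT}.
\item[(F2)] The surface $S$ has at most $CR^2$ saddle connections of length at most $R$ \cite{Ma1}.
\item[(F3)] If $\operatorname{diag}(s,1/s)S'$ stays in a compact subset of $\mathcal H$ along some sequence $s\to\infty$, then the vertical flow on $S'$ is ergodic for the area measure (Masur's criterion \cite{Ma2}).
\end{enumerate}

For a smooth function $h$ on $S\setminus\Sigma$, its $C^1$ norm on $S_{\theta,T}$ is
$$
\|h\|_{\theta,T}=\sup\big(|h|+T|\theta\cdot\nabla h|+T^{-1}|\theta^\perp\cdot\nabla h|\big).
$$

\begin{lemma}\label{lem:decor}
Every sequence $T_n\to\infty$ has a subsequence with the following property. For each $\eps>0$ there are $r>0$ and measurable sets $\Theta_n$ of directions, whose complements have measure at most $\eps$ for large $n$, such that:
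\begin{enumerate}
\item $\sys(S_{\theta,T_n})\ge r$ for $\theta\in\Theta_n$ and large $n$;
\item for any $B_n\to\infty$, we have $\cov(h,h')\to0$ uniformly over all $\theta,\theta',h,h'$ with
$$
\theta\in\Theta_n,\qquad|\theta'\cdot\theta^\perp|\ge B_n/T_n^2,\qquad\|h\|_{\theta,T_n}\le1,\qquad\|h'\|_{\theta',T_n}\le1 .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a saddle connection with holonomy vector $v$ in $S$ has length less than $r$ in $S_{\theta,T}$. Then $|v|\le rT$ and $|v\cdot\theta^\perp|\le r/T$. By (F2), for all $T\ge1$,
\begin{equation}\label{eq:nondiv}
|\{\theta:\sys(S_{\theta,T})<r\}|\le\sum_{|v|\le rT}\frac{Cr}{T|v|}\le Cr^2 .
\end{equation}
So the laws of $S_{\theta,T_n}$, with $\theta$ uniform, are tight. Pass to a subsequence along which they converge to a probability measure $\nu$ on $\mathcal H$.

We have $\operatorname{diag}(s,1/s)S_{\theta,T}=S_{\theta,T/s}$. Thus \eqref{eq:nondiv} gives, for each fixed $s\ge1$,
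$$
\nu\{S':\sys(\operatorname{diag}(s,1/s)S')<r\}\le Cr^2 .
$$
By Fatou's lemma, the surfaces for which this systole tends to zero as $s\to\infty$ form a $\nu$-null set. By (F3), we can therefore choose a compact set $\mathcal K$ of surfaces with ergodic vertical flow such that $\nu(\mathcal K)>1-\eps/2\pi$. Let $\Theta_n$ consist of those $\theta$ for which $S_{\theta,T_n}$ lies in the open $r_n$-neighbourhood of $\mathcal K$. If $r_n\to0$ slowly enough, then $\Theta_n$ has the required measure, and (1) holds.

To prove (2), take any sequence $\theta_n,\theta_n',h_n,h_n'$ as in the statement. After passing to a subsequence, $S_n=S_{\theta_n,T_n}$ converges to some $S_\infty\in\mathcal K$. Transport the functions to $S_\infty$ using (F1). Along a further subsequence, $h_n\to h$ uniformly and $h_n'\to h'$ weak-$*$ in $L^\infty$.

Consider the constant vector field
$$
Z_n=\frac{\theta_n'}{T_n\,\theta_n'\cdot\theta_n^\perp}.
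$$
In the charts of $S_n$ it equals $(O(1/B_n),1)$. Also $|Z_n\cdot\nabla h_n'|\le1/B_n$. Let $\psi\in C_c^\infty(S_\infty\setminus\Sigma)$, and let $\psi_n$ be the corresponding Lipschitz function on $S_n$. Then
$$
\int h'\,\partial_2\psi=\lim\int h_n'\,Z_n\cdot\nabla\psi_n=-\lim\int\psi_n\,Z_n\cdot\nabla h_n'=0 .
$$
Almost every vertical orbit avoids $\Sigma$, so $h'$ is invariant under the vertical flow. Hence it is constant, and $\cov(h_n,h_n')\to\cov(h,h')=0$.
\end{proof}

\section{Nodal domain areas for Euclidean fields}\label{sec:eucl}

Give $C(\R^2)$ the topology of locally uniform convergence. For $F\in C(\R^2)$ let $A(F)\in[0,\infty]$ be the area of the nodal domain containing the origin, with $A(F)=0$ if $F(0)=0$. The function $A$ is lower semicontinuous, because a nodal domain is exhausted by connected compact sets. Put
$$
h_t(F)=\begin{cases}1/A(F)&\text{if }1\le A(F)<t,\\0&\text{otherwise.}\end{cases}
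$$
Then $0\le h_t\le1$, and $\int_{\R^2}h_t(F(y+\cdot))\,dy$ counts the nodal domains of $F$ with area in $[1,t)$.

Call a symmetric probability measure $\sigma$ on the circle \emph{non-degenerate} if it is not supported on one antipodal pair. For such $\sigma$ define
\begin{equation}\label{eq:c}
c(\sigma)=\E[h_\infty(F_\sigma)].
\end{equation}
Let $\sigma_0$ be the uniform measure, so that $F_{\sigma_0}$ is the random plane wave.

\begin{lemma}\label{lem:cont}
If $\sigma$ is non-degenerate, then $h_\infty$ is almost surely continuous at $F_\sigma$. If $t\in(1,\infty]$ is a continuity point of $\Psi$, then $h_t$ is almost surely continuous at $F_{\sigma_0}$, and $\E[h_t(F_{\sigma_0})]=c_0\Psi(t)$.
\end{lemma}

\begin{proof}
We first show that every unbounded nodal domain has infinite area. Let $U$ be the union of the unbounded domains of area at most $R$. For unit lattice squares $Q,Q'$, let $m(Q,Q')$ be the area of the set of points of $Q\cap U$ whose domain meets $Q'$. By stationarity,
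$$
\E\sum_{Q'}m(Q,Q')=\E\sum_{Q'}m(Q',Q)\le R\,\big(1+\E\,\#\{x\in\partial Q:F_\sigma(x)=0\}\big),
$$
which is finite by Rice's formula. The sum on the left is infinite whenever $|Q\cap U|>0$. Hence $U$ is almost surely empty.

The vector $(F_\sigma(0),\nabla F_\sigma(0))$ is non-degenerate. So almost surely $F_\sigma(0)\ne0$ and, by Bulinskaya's lemma, $F_\sigma$ has no singular zero. If the domain of the origin is unbounded, then $A=\infty$, and $A$ is continuous at $F_\sigma$ by lower semicontinuity. If it is bounded, then $F_\sigma$ has the strictly opposite sign on the boundary of a small neighbourhood of its closure. This gives upper semicontinuity as well.

By the Faber--Krahn inequality $A(F_\sigma)>1$, which proves the first assertion. Finally, compute the expected number of domains of area at most $t$ contained in a large disc. The definition of $\Psi$ in \cite{BW} then reads
$$
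c_0\Psi(t)=\E\big[A(F_{\sigma_0})^{-1};\ A(F_{\sigma_0})\le t\big].
$$
At a finite continuity point $t$, the event $A(F_{\sigma_0})=t$ therefore has probability zero. The second assertion follows.
\end{proof}

\begin{lemma}[cf. \cite{KW}]\label{lem:pos}
The function $c$ is weakly continuous on non-degenerate measures. There is $c_*>0$ such that $c(\sigma)\ge c_*$ for every symmetric $\sigma$ invariant under a rotation of order $3$ or of order at least $5$.
\end{lemma}

\begin{proof}
If $\sigma_n\to\sigma$, then $F_{\sigma_n}\to F_\sigma$ in law. Continuity follows from Lemma \ref{lem:cont}. The measures in the second assertion form a compact set, since a limit along unbounded orders is $\sigma_0$. It thus suffices to show that $c(\sigma)>0$ for each of them.

The support of such a $\sigma$ contains the vertices $\theta_1,\dots,\theta_q$ of a regular $q$-gon with $q\ge6$. So $F(y)=q^{-1}\sum_l\cos(\theta_l\cdot y)$ lies in the support of the law of $F_\sigma$. It is positive for $|y|\le1$. For $|y|=3$, the Jacobi--Anger expansion gives
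$$
F(y)\le J_0(3)+2\sum_{n\ge6}|J_n(3)|\le-0.26+2\sum_{n\ge6}\frac{(3/2)^n}{n!}<0 .
$$
Both conditions are open. Hence $\pi\le A(F_\sigma)\le9\pi$ with positive probability.
\end{proof}

\section{Local results}\label{sec:local}

\subsection{Statement of the local result}

Throughout this section $P$ is rational and $a,b\in\R^2$ are fixed. We write $e_{j,D}=e_{j,D}(a,b)$.

\begin{proposition}\label{prop:local}
Let $J=J_n\to\infty$ and $D=D_n\to\infty$, with $D\le J^{1/4}$. The eigenbasis may depend on $n$. Then
$$
\frac1J\sum_{J\le j<2J}e_{j,D}\to0 .
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:weyl} assuming Proposition \ref{prop:local}]
A diagonal argument gives the analogue of \eqref{eq:weyl1} for averages over $J\le j<2J$. Summing over dyadic blocks gives \eqref{eq:weyl1}.

For \eqref{eq:weyl2}, fix $\eta>0$ and choose $D_0$ for which the upper limit in \eqref{eq:weyl1} is below $\eta$. We compare the window of length $D=D(j)$ starting at $j$ with the average of the windows of length $D_0$ starting at $j'=j,\dots,j+D-1$. The weights given to the eigenfunctions differ by $O(D_0/D)$ in total.

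Replacing $\lambda_j$ by $\lambda_{j'}$ changes a kernel by $o(1)$ in $L^1$. Indeed, $\lambda_{j+D+D_0}/\lambda_j\to1$, and $\|\nabla\phi_i\|_{L^2(\R^2)}=\lambda_i\|\phi_i\|_{L^2(\R^2)}$. Thus, uniformly in the basis,
$$
e_{j,D(j)}\le\frac1{D(j)}\sum_{j\le j'<j+D(j)}e_{j',D_0}+o(1).
$$
By the Hardy--Littlewood maximal inequality, the average on the right exceeds $\sqrt\eta$ for only $O(\sqrt\eta\,J)$ indices $j\le J$, once $J$ is large. Now let $\eta\to0$.
\end{proof}

\subsection{The decomposition into beams}\label{sec:beams}

Put $\Lambda=\lambda_J$ and $T=\Lambda^{1/3}$. By Weyl's law, $\Lambda^2\asymp J$, and $\Lambda\le\lambda_i\le2\Lambda$ for $J\le i\le3J$ and large $n$. Call $j\in[J,2J)$ \emph{narrow} if
$$
\lambda_{j+D-1}-\lambda_j\le1/T .
$$
These differences sum to at most $D\Lambda$. So at most $D\Lambda T=O(DJ^{2/3})=o(J)$ indices are not narrow, and we discard them.

It suffices to show that every subsequence has a further subsequence along which Proposition \ref{prop:local} holds. We may therefore assume the conclusion of Lemma \ref{lem:decor}. Fix a small $\eps>0$ and take $r$ and $\Theta=\Theta_n$ from that lemma. Choose $0<\delta<\min(r/10,\sqrt\eps)$, and put
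$$
\rho=\frac\delta{4T},\qquad S_\rho=\{p\in S:\operatorname{dist}(p,\Sigma)>\rho\}.
$$
Constants $C$ depend only on $P,a,b$, while constants $C_\delta$ may also depend on $\delta$. The notation $o(1)$ refers to $n\to\infty$ with $\eps$ and $\delta$ fixed, uniformly in $j$.

Fix a narrow $j$. Write
$$
\lambda=\lambda_j,\qquad M=\lambda\rho,\qquad\bu=D^{-1/2}(u_i)_{j\le i<j+D},
$$
and note that $\delta T^2/4\le M\le\delta T^2/2$. For a smooth $\kappa$ supported in the unit disc, a function $U$ on $S$, and $p\in S_\rho$, define
$$
U_\theta[\kappa](p)=\int_{\R^2}\kappa(y)\,e^{-iM\theta\cdot y}\,U(p+\rho y)\,dy .
$$
Here $p+\rho y$ is reached from $p$ along a straight segment. Differentiation gives
\begin{equation}\label{eq:der}
\rho(\nabla-i\lambda\theta)\,U_\theta[\kappa]=-U_\theta[\nabla\kappa].
\end{equation}

\begin{lemma}\label{lem:frame}
\begin{enumerate}
\item With norms on the left taken in $L^2(S_\rho)$,
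$$
\sup_\theta\|U_\theta[\kappa]\|^2+M\int\|U_\theta[\kappa]\|^2d\theta\le C\|\kappa\|_\infty^2\|U\|^2 .
$$
\item Let $g_\theta\in C_c^\infty(S\setminus\Sigma;\C^D)$ satisfy $|(\rho(\nabla-i\lambda\theta))^\gamma g_\theta|\le\Gamma_\theta$ for all multi-indices $|\gamma|\le2$. Then
$$
\Big\|M\int g_\theta\,d\theta\Big\|^2\le CM\int\|\Gamma_\theta\|^2d\theta .
$$
\item Let $\kappa$ be fixed and radial, with $\int_0^\infty\kappa(s)\,ds=1/4\pi$. For $j\le i<j+D$ there is a number $\gamma_i=1+o(1)$ such that $M\int(u_i)_\theta[\kappa]\,d\theta=\gamma_iu_i$ on $S_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $F$ is supported in the unit disc, then $\widehat F=\widehat F*\psi$ for a fixed Schwartz function $\psi$. Thus $|\widehat F|^2\le C|\widehat F|^2*|\psi|$. Both the supremum and the integral of $|\widehat F|^2$ over the circle of radius $M$ are therefore at most $C\int|F|^2$. Apply this to $F(y)=\kappa(y)U(p+\rho y)$ and integrate in $p$. The claim follows because $p\mapsto p+\rho y$ is injective and area-preserving on $S_\rho$.

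(2) Two integrations by parts give
$$
\Big|\int_S\langle g_\theta,g_{\theta'}\rangle\Big|\le\frac{C\|\Gamma_\theta\|\,\|\Gamma_{\theta'}\|}{1+M^2|\theta-\theta'|^2}.
$$
Now apply Schur's test.

(3) The mean of $u_i$ over the circle of radius $\rho s$ about $p$ is $J_0(\lambda_i\rho s)u_i(p)$. Hence the identity holds with
$$
\gamma_i=4\pi^2\int_0^\infty\kappa(s)\,Ms\,J_0(Ms)J_0(\lambda_i\rho s)\,ds .
$$
We have $\lambda_i\rho-M\to0$. So $MsJ_0(Ms)J_0(\lambda_i\rho s)$ is bounded, and equals $\pi^{-1}(1+\sin2Ms)+o(1)$ for each $s>0$. It follows that $\gamma_i\to1$.
\end{proof}

From now on $\kappa$ is a fixed function as in (3), supported in $\{|y|\le1/2\}$, and $\bu_\theta=\bu_\theta[\kappa]$.

Let $d_\theta$ be the distance to $\Sigma$ in $S_{\theta,T}$. Fix a smooth $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Set $\chi_\theta=\chi(d_\theta/\delta)$ for $\theta\in\Theta$, and $\chi_\theta=0$ otherwise. These functions are smooth, since $\sys(S_{\theta,T})>10\delta$ for $\theta\in\Theta$.

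Lengths in $S_{\theta,T}$ are at most $T$ times lengths in $S$. Therefore
\begin{equation}\label{eq:chi}
\{d_\theta\ge\delta/2\}\subset S_\rho,\qquad|(\rho\nabla)^\gamma\chi_\theta|\le C\quad(|\gamma|\le2).
\end{equation}
The beams, and their superposition, are defined on all of $S$ by
$$
\bv_\theta=\chi_\theta\bu_\theta,\qquad\bv^a=M\int e^{i\theta\cdot a}\,\bv_\theta\,d\theta .
$$

Finally, choose a smooth $\zeta:P\to[0,1]$, compactly supported in the interior, with $|\{\zeta\ne1\}|\le\eps|P|$. We also regard it as a function on $S$.

\subsection{Preparatory results}

The first lemma says that, for most windows, little is lost by discarding the bad directions and the beams that pass near a vertex.

\begin{lemma}\label{lem:approx}
With the sum taken over narrow $j$,
$$
\frac1J\sum_j\big\|\zeta\big(\bu(\cdot+a/\lambda)-\bv^a\big)\big\|^2\le C\eps+o(1).
$$
The same holds with $b$ in place of $a$.
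\end{lemma}

\begin{proof}
We first claim that for $p\in\supp\zeta$, every $\theta$, and $|\gamma|\le2$,
\begin{equation}\label{eq:husimi}
\sum_jM\,|\bu_\theta[\partial^\gamma\kappa](p)|^2\le CJ .
\end{equation}
Let $w_i(\mu)$ be the value of $(u_i)_\theta[\partial^\gamma\kappa](p)$ when $M$ is replaced by $\mu\rho$. For large $n$, the disc of radius $\rho$ about $p$ lies in one copy of $P$. So $w_i(\mu)$ and $w_i'(\mu)/\rho$ are inner products of $\phi_i$ with functions that do not depend on $i$ and have squared norm $O(\rho^{-2})$.

Let $I$ be an interval of length $3/\rho$. The Sobolev inequality on $I$ and Bessel's inequality give
$$
\sum_i\sup_{\mu\in I}|w_i(\mu)|^2\le C\rho\int_I\sum_i\big(|w_i|^2+\rho^{-2}|w_i'|^2\big)\,d\mu\le C\rho^{-2}.
$$
There are $O(\Lambda\rho)$ such intervals with the property that each $[\lambda_i-1,\lambda_i]$, $J\le i\le3J$, lies in one of them. Each $i$ belongs to at most $D$ windows, with weight $1/D$ in each. So the left side of \eqref{eq:husimi} is at most $C(\Lambda\rho)^2\rho^{-2}\le CJ$, as claimed.

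Put $\kappa_a=\kappa(\cdot-a/M)$. Then $\bu_\theta(p+a/\lambda)=e^{i\theta\cdot a}\bu_\theta[\kappa_a](p)$. By Lemma \ref{lem:frame}(3), up to an error of norm $o(1)$,
$$
\zeta\big(\bu(\cdot+a/\lambda)-\bv^a\big)=M\int e^{i\theta\cdot a}\,\zeta\,\big(\bu_\theta[\kappa_a-\kappa]+(1-\chi_\theta)\bu_\theta\big)\,d\theta .
$$
Apply Lemma \ref{lem:frame}(2), using \eqref{eq:der} and \eqref{eq:chi}. The first term contributes $o(1)$ by Lemma \ref{lem:frame}(1), because $\|\kappa_a-\kappa\|_{C^2}=O(1/M)$. The squared norm of the second is at most
$$
CM\sum_{|\gamma|\le2}\iint_{\mathcal B}|\bu_\theta[\partial^\gamma\kappa](p)|^2\,dp\,d\theta .
$$
Here $\mathcal B$ is the set of $(p,\theta)$ with $p\in\supp\zeta$ and either $\theta\notin\Theta$ or $d_\theta(p)\le2\delta$. It does not depend on $j$, and has measure at most $C(\eps+\delta^2)\le C\eps$. Summing over $j$ and using \eqref{eq:husimi} finishes the proof.
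\end{proof}

Next we show that the envelope of $\bv_\theta$ is smooth on $S_{\theta,T}$. Write
$$
X=\theta\cdot\nabla-i\lambda,\qquad Y=\theta^\perp\cdot\nabla,\qquad\Dc_\theta^\alpha=(TX)^{\alpha_1}(Y/T)^{\alpha_2}.
$$
Let $\bV_\theta(p)$ be the matrix with columns $\Dc_\theta^\alpha\bv_\theta(p)\in\C^D$, $|\alpha|\le4$. Matrices carry the Hilbert--Schmidt norm. Put $m(\theta)=\sup_p|\bV_\theta(p)|^2$.

\begin{lemma}\label{lem:beam}
For every narrow $j$ and every $\bw\in\C^D$,
\begin{equation}\label{eq:beam1}
M\int\sup_p|\bw^*\bV_\theta(p)|^2\,d\theta\le C_\delta\frac{|\bw|^2}D .
\end{equation}
Moreover,
\begin{equation}\label{eq:beam2}
M\int m(\theta)\,d\theta\le C_\delta,\qquad\sup_\theta m(\theta)\le\frac{C_\delta}D .
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta_i=\rho^2(\lambda^2-\lambda_i^2)$. Since $j$ is narrow, $|\beta_i|\le4\rho^2\Lambda/T\le1$. For any window function $\kappa'$, the function $(u_i)_\theta[\kappa']$ solves the same Helmholtz equation as $u_i$. Also $\Delta=X^2+Y^2+2i\lambda X-\lambda^2$. Together with \eqref{eq:der}, this gives
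\begin{equation}\label{eq:parax}
2i\lambda\rho^2X\,(u_i)_\theta[\kappa']=\beta_i\,(u_i)_\theta[\kappa']-(u_i)_\theta[\Delta\kappa'] .
\end{equation}

Let $U=\bw^*\bu$ and $U^{(l)}=D^{-1/2}\sum_i\beta_i^l\,\overline{w_i}\,u_i$, where the $w_i$ are the coordinates of $\bw$. By orthonormality,
$$
\|U^{(l)}\|^2\le|\bw|^2/D .
$$
Both $T/(\lambda\rho^2)$ and $1/(T\rho)$ are at most $C_\delta$. Iterating \eqref{eq:der} and \eqref{eq:parax}, we can therefore write $\Dc_\theta^\alpha U_\theta[\kappa]$, for $|\alpha|\le6$, as a combination of the functions $U^{(l)}_\theta[\partial^\gamma\kappa]$ with $l\le6$ and $|\gamma|\le12$. The coefficients are at most $C_\delta$.

Let $p\in\supp\chi_\theta$. The disc of radius $\delta/2$ about $p$ in $S_{\theta,T}$ is embedded, by the bound on the systole, and lies in $S_\rho$ by \eqref{eq:chi}. On this disc, multiplication by $e^{-i\lambda\theta\cdot x}$, with $x$ a local coordinate of $S$, turns the $\Dc_\theta^\alpha$ into the coordinate derivatives of $S_{\theta,T}$. The two surfaces have the same area form. So the Sobolev inequality gives
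$$
\sup_p|\bw^*\bV_\theta(p)|^2\le C_\delta\sum_{l\le6,\,|\gamma|\le12}\big\|U_\theta^{(l)}[\partial^\gamma\kappa]\big\|^2_{L^2(S_\rho)} .
$$
Lemma \ref{lem:frame}(1) now yields \eqref{eq:beam1}, and also $|\bw^*\bV_\theta(p)|^2\le C_\delta|\bw|^2/D$ for all $\theta$ and $p$.

Summing \eqref{eq:beam1} over an orthonormal basis of $\C^D$ gives the first bound in \eqref{eq:beam2}. Taking $\bw$ to be each column of $\bV_\theta(p)$ in the pointwise estimate gives the second.
\end{proof}

The last lemma says that four beams interact only when their directions are nearly paired. Put
$$
k(\theta,\theta')=\frac1{1+T^4|\theta-\theta'|^2},\qquad I_{\theta,\theta'}=\langle\bv_\theta,\bv_{\theta'}\rangle,\qquad W_{\theta,\theta'}=|\bV_{\theta'}^*\bV_\theta| .
$$
The inner product is that of $\C^D$, so $I_{\theta,\theta'}$ and $W_{\theta,\theta'}$ are functions on $S$.

\begin{lemma}\label{lem:four}
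For all $\theta_1,\dots,\theta_4$,
$$
\Big|\int_SI_{\theta_1,\theta_2}\overline{I_{\theta_3,\theta_4}}\Big|\le C\,\mathbf k\int_SW_{\theta_1,\theta_2}W_{\theta_3,\theta_4},
$$
where
$$
\mathbf k=k(\theta_1,\theta_2)k(\theta_3,\theta_4)+k(\theta_1,\theta_3)k(\theta_2,\theta_4)+k(\theta_1,-\theta_4)k(\theta_2,-\theta_3).
$$
\end{lemma}

\begin{proof}
Regard $(z_1,z_2,z_3,z_4)=(\theta_1,-\theta_2,-\theta_3,\theta_4)$ as unit complex numbers, and rotate so that $z_1=1$. Put
$$
\xi=\sum_lz_l,\qquad\psi=T^{-2}+\max_l|\operatorname{Im}z_l|,\qquad q=|\operatorname{Im}\xi|+\frac{|\operatorname{Re}\xi|}\psi .
$$
Let $e$ be either of the vectors $(0,1/T)$ and $(1/(T\psi),0)$. Then $|e\cdot\theta_l|\le T$ and $|e\cdot\theta_l^\perp|\le1/T$ for each $l$. So $e\cdot(\nabla-i\lambda\theta_l)$ is a combination of the two first-order operators $\Dc_{\theta_l}^\alpha$, with coefficients of modulus at most $1$.

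Let $H=I_{\theta_1,\theta_2}\overline{I_{\theta_3,\theta_4}}$. By the Leibniz rule,
$$
\big|(e\cdot(\nabla-i\lambda\xi))^4H\big|\le CW_{\theta_1,\theta_2}W_{\theta_3,\theta_4}.
$$
The integral of the function inside the absolute value is $(\lambda e\cdot\xi)^4\int_SH$. Since $\lambda\ge T^3$, we obtain
$$
\Big|\int_SH\Big|\le C(1+T^2q)^{-4}\int_SW_{\theta_1,\theta_2}W_{\theta_3,\theta_4}.
$$

It remains to bound this factor by $C\mathbf k$. Relabel $z_2,z_3,z_4$ so that the numbers $d_l=|1+z_l|$ satisfy $d_2\le d_3\le d_4$. We have $|\xi|\le2q$ and $|z_3+z_4|\le d_2+|\xi|$. So it suffices to prove that
\begin{equation}\label{eq:pair}
d_2\le C(q+T^{-2}).
\end{equation}
This is clear if $|\xi|\ge1$ or $d_3\le|\xi|+T^{-2}$. Suppose that neither holds. From $\xi+2=\sum_{l\ge2}(1+z_l)$ we get $d_4\ge1/3$ and $|z_4-1|\le3d_3$. Consequently $\psi\le4d_3$ and $|z_2z_3z_4-1|\le5d_3$. The identity
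$$
(1+z_2)(1+z_3)(1+z_4)=\xi+z_2z_3z_4\,\overline\xi
$$
now gives $d_2d_3/3\le2|\operatorname{Re}\xi|+5d_3|\xi|$. Dividing by $d_3\ge\psi/4$ proves \eqref{eq:pair}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}

\begin{proof}
For a narrow $j$, put
$$
\widetilde Q=\langle\bv^a,\bv^b\rangle=M^2\iint e^{i\theta\cdot a-i\theta'\cdot b}\,I_{\theta,\theta'}\,d\theta\,d\theta' .
$$
The main task is to show that
\begin{equation}\label{eq:const}
\Big\|\widetilde Q-\int_S\widetilde Q\Big\|=o(1).
\end{equation}
Fix $L\ge1$. Split $\widetilde Q=Q_{\rm far}+Q_{\rm near}$, according to whether or not $|\theta-\theta'|>L/T^2$.

\smallskip
\emph{Step 1: distant directions.} Expand $\|Q_{\rm far}\|^2$ and apply Lemma \ref{lem:four}. We have $W_{\theta,\theta'}\le m(\theta)+m(\theta')$. By \eqref{eq:beam2}, the first summand of $\mathbf k$ therefore contributes at most
$$
C\Big(M^2\iint_{|\theta-\theta'|>L/T^2}k(\theta,\theta')\,m(\theta)\,d\theta\,d\theta'\Big)^2\le\frac{C_\delta}{L^2}.
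$$
For the other two summands use $2W_{\theta_1,\theta_2}W_{\theta_3,\theta_4}\le W_{\theta_1,\theta_2}^2+W_{\theta_3,\theta_4}^2$ and $M\int k(\theta,\theta')\,d\theta'\le C$. They contribute at most
$$
C\int_SM^2\iint|\bV_{\theta'}^*\bV_\theta|^2\,d\theta\,d\theta'\le\frac{C_\delta}D\,M\int m(\theta')\,d\theta'\le\frac{C_\delta}D .
$$
Here we applied \eqref{eq:beam1} at each point $p$, with $\bw$ running over the columns of $\bV_{\theta'}(p)$. Thus
\begin{equation}\label{eq:far}
\|Q_{\rm far}\|^2\le C_\delta(L^{-2}+D^{-1}).
\end{equation}

\smallskip
\emph{Step 2: nearby directions.} Write $Q_{\rm near}=M\int H_\theta\,d\theta$, where
$$
H_\theta=M\int_{|\theta'-\theta|\le L/T^2}e^{i\theta\cdot a-i\theta'\cdot b}\,I_{\theta,\theta'}\,d\theta' .
$$
Note that $H_\theta=0$ unless $\theta\in\Theta$.

Let $|\theta-\theta'|\le L/T^2$, and let $e$ be $T\theta$ or $\theta^\perp/T$. Then
$$
|e\cdot\theta'|\le T,\qquad|e\cdot\theta'^\perp|\le L/T,\qquad\lambda|e\cdot(\theta-\theta')|\le2L^2 .
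$$
The last bound uses $\theta\cdot(\theta-\theta')=|\theta-\theta'|^2/2$. We also have
\begin{multline*}
e\cdot\nabla I_{\theta,\theta'}=\langle e\cdot(\nabla-i\lambda\theta)\bv_\theta,\bv_{\theta'}\rangle+\langle\bv_\theta,e\cdot(\nabla-i\lambda\theta')\bv_{\theta'}\rangle\\
+i\lambda\,e\cdot(\theta-\theta')\,I_{\theta,\theta'} .
\end{multline*}
Hence $\|I_{\theta,\theta'}\|_{\theta,T}\le CL^2(m(\theta)+m(\theta'))$. By \eqref{eq:beam2},
$$
M\int\|H_\theta\|_{\theta,T}\,d\theta\le C_{\delta,L},\qquad\sup_\theta\|H_\theta\|_{\theta,T}\le\frac{C_{\delta,L}}D .
$$

The variance of $Q_{\rm near}$ is $M^2\iint\cov(H_\theta,H_{\theta''})\,d\theta\,d\theta''$. The pairs with $|\theta''\cdot\theta^\perp|<\sqrt D/T^2$ contribute at most $C_{\delta,L}/\sqrt D$. The remaining pairs contribute $o(1)$, by Lemma \ref{lem:decor} with $B_n=\sqrt D$. So this variance tends to zero for each fixed $L$. Combining this with \eqref{eq:far}, and then letting $L\to\infty$, proves \eqref{eq:const}.

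\smallskip
\emph{Step 3: return to the kernel.} Define $Q$ on $S$ by
$$
Q(x,g)=K_{j,D}(x;g^{-1}a,g^{-1}b).
$$
Then $\int_S|Q|\le1$. For large $n$, on $\supp\zeta$ we have $Q=\langle\bu(\cdot+a/\lambda),\bu(\cdot+b/\lambda)\rangle$. Bounding the distance of $Q$ from its mean by $\iint|Q(p)-Q(p')|\,dp\,dp'$, we find
$$
\int_S\Big|Q-\int_SQ\Big|\le2\eps+2\int_{\zeta\ne1}|Q|+2\int_{\zeta=1}|Q-\widetilde Q|+2\Big\|\widetilde Q-\int_S\widetilde Q\Big\| .
$$
Average over narrow $j$. The second term is $O(\eps)$ by \eqref{eq:heat}. The third is $O(\sqrt\eps)+o(1)$ by Lemma \ref{lem:approx} and Cauchy--Schwarz. The fourth is $o(1)$ by \eqref{eq:const}. Restricting to the copy of $P$ with $g=1$ gives
\begin{equation}\label{eq:osc}
\frac1J\sum_j\fint_P\Big|K_{j,D}(x;a,b)-\int_SQ\Big|\,dx\le C\sqrt\eps+o(1).
\end{equation}

\smallskip
\emph{Step 4: the mean.} Let $\mu_i$ be the probability measure with density proportional to $|\widehat{\phi_i}|^2$, and let $\tau_i=|P|^{-1}\int_{\zeta\ne1}\phi_i^2\,dx$. Plancherel's theorem gives, for $g\in G$ and large $n$,
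$$
\fint_P\phi_i\Big(x+\frac{ga}\lambda\Big)\phi_i\Big(x+\frac{gb}\lambda\Big)dx=\int e^{i\xi\cdot g(a-b)/\lambda}\,d\mu_i(\xi)+O(\tau_i).
$$
The error comes from the points $x\notin P$.

Since $\|(\lambda_i^{-2}\Delta+1)(\zeta\phi_i)\|_{L^2(\R^2)}=O_\zeta(1/\lambda_i)$, we have
$$
\mu_i\big\{\xi:\big||\xi|/\lambda_i-1\big|>\lambda_i^{-1/2}\big\}\le2\tau_i+o(1).
$$
So $\xi/\lambda$ may be replaced by $\xi/|\xi|$ at a further cost $O(\tau_i)+o(1)$. Averaging over $g$ and over the window yields
$$
\Big|\int_SQ-\widehat\sigma_{j,D}(a-b)\Big|\le\frac CD\sum_{i=j}^{j+D-1}\tau_i+o(1).
$$
By \eqref{eq:heat}, the average of the right side over $j$ is at most $C\eps+o(1)$. Together with \eqref{eq:osc}, this gives
$$
\limsup_{n\to\infty}\frac1J\sum_{J\le j<2J}e_{j,D}\le C\sqrt\eps .
$$
As $\eps$ was arbitrary, the proposition follows.
\end{proof}

\section{Global results}\label{sec:global}

\subsection{Proofs of Theorems \ref{thm:large}, \ref{thm:generic} and \ref{thm:courant}}

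Enumerate $\mathbb Q^2\times\mathbb Q^2$ as $(a_l,b_l)_{l\ge1}$. For any polygon, set
$$
d_{j,D}(\sigma)=\sum_l2^{-l}\fint_P\big|K_{j,D}(x;a_l,b_l)-\widehat\sigma(a_l-b_l)\big|\,dx .
$$
By dominated convergence, Theorem \ref{thm:weyl} remains true with $d_{j,D}(\sigma_{j,D})$ in place of $e_{j,D}(a,b)$.

A measure $\sigma$ invariant under rotation by $2\pi/N$ satisfies $|\widehat\sigma(a)-\widehat\sigma_0(a)|\le2\pi|a|/N$. So there are numbers $\eta_N\to0$ such that, in every rational polygon of denominator $N$,
\begin{equation}\label{eq:iso}
d_{j,D}(\sigma_0)\le d_{j,D}(\sigma_{j,D})+\eta_N .
\end{equation}

In the next proposition the polygon and its basis may vary. Call a sequence of triples $(P,j,D)$ \emph{regular} if
\begin{itemize}
\item $\lambda_{j+D}\le2\lambda_j$ and $|P|\lambda_j^2/(4\pi j)\to1$;
\item for every $R$, the $R/\lambda_j$-neighbourhood of $\partial P$ has area $o(|P|)$.
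\end{itemize}
Given the polygons, any sequence with $D\le j$ and $j$ growing fast enough is regular.

\begin{proposition}\label{prop:global}
Let $\sigma$ be non-degenerate, and suppose that $d_{j,D}(\sigma)\to0$ along a regular sequence. Then
$$
\E[\nod(f_{j,D};\infty)]/(4\pi j)\to c(\sigma).
$$
If $\sigma=\sigma_0$, then the left side of \eqref{eq:law} tends to zero for every continuity point $t\in(1,\infty]$ of $\Psi$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:large} assuming Proposition \ref{prop:global}]
There is $\eta=\eta(\eps,t)>0$ with the following property: in every polygon, for all sufficiently large $j$ and all $D\le j$, the inequality $d_{j,D}(\sigma_0)<\eta$ implies \eqref{eq:law}. Otherwise we could select a regular sequence contradicting Proposition \ref{prop:global}.

Choose $N_0$ so that $\eta_N<\eta/2$ for $N\ge N_0$. By \eqref{eq:iso}, a large $j$ can violate \eqref{eq:law} only if $d_{j,D}(\sigma_{j,D})\ge\eta/2$. The two assertions now follow from \eqref{eq:weyl2} and \eqref{eq:weyl1} by Markov's inequality.
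\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic} assuming Proposition \ref{prop:global}]
Let $\mathcal O_n$ be the set of $k$-gons for which there is $J\ge n$ such that, for every eigenbasis,
\begin{equation}\label{eq:open}
\frac1J\sum_{j\le J}d_{j,D(j)}(\sigma_0)<\frac1n .
\end{equation}

This set is open. Indeed, if $P_m\to P$, then there are piecewise affine maps $P\to P_m$ converging to the identity together with their derivatives. So the eigenvalues converge. Moreover, any choice of eigenbases has a subsequence along which a given initial segment converges in $L^2(\R^2)$ to an initial segment of an eigenbasis of $P$. The left side of \eqref{eq:open} is continuous under this convergence. Thus, for fixed $J$, failure of \eqref{eq:open} for some basis is a closed condition.

By \eqref{eq:weyl2} and \eqref{eq:iso}, $\mathcal O_n$ contains all rational $k$-gons of sufficiently large denominator. These are dense, as one sees by perturbing the directions of the sides. Hence $\bigcap_n\mathcal O_n$ is a dense $G_\delta$.

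Take $P$ in this intersection, and any eigenbasis. There are $J_n$ with $J_n/J_{n-1}\to\infty$ for which \eqref{eq:open} holds. The set
$$
\bigcup_n\big\{j\in(J_{n-1},J_n]:\ d_{j,D(j)}(\sigma_0)<n^{-1/2}\big\}
$$
has upper density one, and Proposition \ref{prop:global} applies along it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:courant} assuming Proposition \ref{prop:global}]
By \eqref{eq:weyl2}, we have $d_{j,D}(\sigma_{j,D})\to0$ along a set of density one. Every sequence in this set has a subsequence along which $\sigma_{j,D}$ converges, say to $\sigma$. Then $d_{j,D}(\sigma)\to0$.

The measure $\sigma$ is invariant under a rotation of order $N\ge3$, so it is non-degenerate. Proposition \ref{prop:global} and Lemma \ref{lem:pos} give both assertions.
\end{proof}

\subsection{Proof of Proposition \ref{prop:global}}

\begin{proof}
We use the local-to-global scheme of \cite{NS2,BW}, which is shortened here by the lower cutoff in \eqref{eq:count}. Put $F_x(y)=f_{j,D}(x+y/\lambda_j)$. Choose $x$ uniformly in $P$, independently of the coefficients. We claim that $F_x\to F_\sigma$ in law in $C(\R^2)$.

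Given $x$, the field $F_x$ is centred Gaussian with covariance $K_{j,D}(x;\cdot,\cdot)$. So $d_{j,D}(\sigma)\to0$ gives convergence of the finite-dimensional distributions at rational points.

For tightness, fix $R$. With probability tending to one, $x$ is at distance more than $(R+1)/\lambda_j$ from $\partial P$. Each $\phi_i(x+\cdot/\lambda_j)$ then solves a Helmholtz equation on the disc $B(R+1)$, with wave number in $[1,2]$. Interior elliptic estimates give
$$
\E\big[\|F_x\|_{H^3(B(R))}^2\,\big|\,x\big]\le\frac{C_R}D\sum_{i=j}^{j+D-1}\int_{B(R+1)}\phi_i(x+y/\lambda_j)^2\,dy .
$$
The mean of the right side over $x$ is at most $C_R$. Since $H^3(B(R))$ embeds in $C^1$, tightness follows, and the claim is proved.

By the definition of $h_t$,
\begin{equation}\label{eq:formula}
\frac{\nod(f_{j,D};t)}{|P|\lambda_j^2}=\fint_Ph_t(F_x)\,dx .
\end{equation}
Taking expectations and applying Lemma \ref{lem:cont} proves the first assertion.

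Now let $\sigma=\sigma_0$, and put $h_{t,R}(F)=\fint_{B(R)}h_t(F(y+\cdot))\,dy$. By Lemma \ref{lem:cont}, Fubini's theorem and dominated convergence, this bounded functional is almost surely continuous at $F_{\sigma_0}$. Replacing $h_t$ by $h_{t,R}$ in \eqref{eq:formula} costs $o(1)$, because the sequence is regular. Therefore
$$
\limsup\ \E\left[\left|\frac{\nod(f_{j,D};t)}{|P|\lambda_j^2}-c_0\Psi(t)\right|\right]\le\E\big[|h_{t,R}(F_{\sigma_0})-c_0\Psi(t)|\big].
$$
The random plane wave is ergodic, since its spectral measure has no atoms (see \cite{NS2}). By the mean ergodic theorem and Lemma \ref{lem:cont}, the right side tends to zero as $R\to\infty$.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Single eigenfunctions}

We do not reach $D=1$, which is Berry's conjecture itself. The size of $D$ is used twice: to suppress the interference terms in \eqref{eq:far}, and to stop a few beam directions from carrying much of the mass in \eqref{eq:beam2}. Gaussianity comes from the coefficients. We also give no bound on the nodal domains of $f_{j,D}$ of area $o(\lambda_j^{-2})$, which \eqref{eq:count} excludes.

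\subsection{The exact law in a given polygon}

For a fixed rational polygon, the error $\eps$ in Theorem \ref{thm:large} would disappear if $\sigma_{j,D}\to\sigma_0$ for almost all $j$. This asks that neighbouring levels should not tend to share their directions, and we do not know how to prove it.

For a given irrational polygon the unfolding is not compact, and we have no substitute for Lemma \ref{lem:decor}. Numerical results for irrational triangles can be found in \cite{LCP}.

\end{document}
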